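# A short proof of the fluctuation theorems for mean field stable matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg, Deijfen and Lo showed that the total cost of the stable matching of $K_{n,n}$, with i.i.d. costs of pseudo-dimension $d$, has Gaussian fluctuations for $d\ge2$ and non-Gaussian fluctuations for $1<d<2$. We give a short elementary proof of their theorems. For Weibull costs, a telescoping estimate shows that the centred total cost is a sum of independent variables, up to an error bounded in $L^2$. General costs need only a finite second moment, which is optimal.

## 1. Introduction

Give the edges of $K_{n,n}$ i.i.d. costs with a continuous distribution function $F$, where $F(0)=0$. A matching is *stable* if no two vertices on opposite sides would both pay less by being matched to each other; an unmatched vertex pays $\infty$. The cheapest edge belongs to every stable matching. Removing its endpoints and repeating shows that the stable matching is almost surely unique and is found by the greedy algorithm. Let $C_n$ be its total cost.

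We consider two conditions on $F$ as $z\downarrow0$:

- **(R)** $F(z)=z^d+O(z^{d+\zeta})$ for some $\zeta>d/2$.
- **(D)** $F$ has a density $\rho$ with $\rho(z)/(dz^{d-1})\to1$.

The Weibull$(d)$ law, $F(z)=1-e^{-z^d}$, satisfies both. For $d>2$ put
$$
\gamma(d)=\frac1{d^2}\int_0^1t^{-4}\Big(\int_0^t s^{1-1/d}(1-s)^{1/d-1}\,ds\Big)^2dt .
$$

**Theorem 1.**

(a) *Let $d\ge2$, and let $F$ satisfy (R) and have a finite second moment. Then*
$$
\operatorname{Var}C_n\sim\begin{cases}\gamma(d)\,n^{1-2/d},&d>2,\\[2pt] \tfrac19\log n,&d=2,\end{cases}
\qquad\text{and}\qquad
\frac{C_n-\mathbb EC_n}{\sqrt{\operatorname{Var}C_n}}\Rightarrow\mathcal N(0,1).
$$
*Moreover $0<\gamma(d)<\infty$ for $d>2$.*

(b) *Let $1<d<2$ and let $F$ be Weibull$(d)$. Then $C_n-\mathbb EC_n\Rightarrow\xi$ and $\operatorname{Var}C_n\to\operatorname{Var}\xi<\infty$, where $\xi$ is not Gaussian, and hence does not have a stable law.*

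### Previous results

For exponential costs, Ahlberg, Deijfen and Sfragara [2] proved that $C_n-\log n$ has a Gumbel limit. The main results of Ahlberg, Deijfen and Lo [1], who assume (D) throughout, are the following cases of Theorem 1:

- part (a) for $d>2$, assuming a finite moment of some order $r>4d/(d-2)$ [1, Theorem 1.3];
- part (a) for $d=2$ and Weibull costs [1, Theorem 1.5];
- part (b) [1, Theorem 1.4].

To my knowledge, theirs is the only previous proof. It splits the matching into cheap, bulk and expensive edges. It then approximates the squared martingale differences of the bulk on high-probability events, estimates their covariances, and applies McLeish's martingale central limit theorem. The variance bounds also use the Efron–Stein inequality.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. We linearise the costs of all $n$ edges at once and observe that the bounds on the errors telescope (Lemma 4). This removes the three-way splitting, the high-probability events, the martingales and the Efron–Stein inequality. The most advanced result used is Lyapunov's central limit theorem for independent variables.

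The proof lowers the moment assumption to a second moment, without which $\mathbb EC_n^2=\infty$ for every $n$. It also covers general costs at $d=2$.

Section 6, which is not needed for Theorem 1, contains two complements.

**Theorem 2.** *Let $F$ satisfy (D) and have a finite second moment. Then the conclusions of Theorem 1(a) hold if $d\ge2$, and those of Theorem 1(b) hold if $1<d<2$, with $\xi$ depending on $F$.*

This answers the questions in [1, Section 1.4] about relaxing (R) and the moment assumption, and about the nature of the fluctuations for general costs when $1<d\le2$. The second complement recovers the remaining two theorems of [1], Theorems 1.1 and 1.2, under weaker assumptions.

**Proposition 3.** *Let $d>0$ and $F(z)\sim z^d$ as $z\downarrow0$. Let $c(v)$ be the cost paid by a fixed vertex, and let $\mathbb P(Y\ge x)=1/(1+x)$ for $x\ge0$. Then $n^{1/d}c(v)\Rightarrow Y^{1/d}$. If $0<p<d$ and $F$ has a finite $p$-th moment, then*
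$$
n^{p/d}\,\mathbb Ec(v)^p\to\frac{p\pi}{d\sin(p\pi/d)} .
$$
*If $d>1$ and $F$ has a finite mean, then $n^{1/d-1}C_n\to\pi/(d\sin(\pi/d))$ in $L^1$.*

### Borrowed ideas

The representation (1) below comes from [2]. Its reverse indexing, its combination with the quantile transform, and the series for $\xi$ appear in [1], where the indexing and the series are credited to a referee. The integral comparison (5) parallels [1, Lemma 3.4], and the tail argument ending Section 5 is that of [1, Proposition 5.4]. Linearising after an exponential representation is the classical approach of Chernoff, Gastwirth and Johns [3] to functions of order statistics. No result from these three papers is assumed.

### Notation

Throughout, $a=1/d$. The letter $K$ denotes a constant that may change from line to line. It may depend on $F$ and other fixed parameters, but never on $n$, $k$ or $i$. We write $\operatorname{sd}(X)=\|X-\mathbb EX\|_2$. This is a seminorm, and $\operatorname{sd}(X)\le\|X-c\|_2$ for every constant $c$.

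## 2. The exponential representation

Let $E_1,E_2,\dots$ be independent exponential variables of mean one, and set
$$
g(x)=\inf\{z\ge0:F(z)\ge1-e^{-x}\},\qquad x\ge0 .
$$
The function $g$ is left-continuous, and $g(E_1)$ has law $F$. Since $F$ is continuous, $F(g(x))=1-e^{-x}$, so $g$ is strictly increasing. We may therefore generate the costs by applying $g$ to exponential costs, and doing so does not change the matching.

Run the greedy algorithm on the exponential costs. Suppose $k$ vertices remain on each side. By lack of memory, given the past, the $k^2$ remaining edges exceed the last chosen cost by independent exponentials of mean one. The next increment is thus exponential with rate $k^2$, independently of the past. Hence we may take
$$
C_n=\sum_{k=1}^ng(S_k),\qquad S_k=\sum_{i=k}^n\frac{E_i}{i^2}. \tag{1}
$$
In particular $C_n\ge g(E_1)$, which shows that the second moment assumption is necessary. For Weibull costs $g(x)=x^a$, and we denote the total cost by
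$$
W_n=\sum_{k=1}^nS_k^a .
$$

Put $\mu_k=\mathbb ES_k$, with $S_{n+1}=\mu_{n+1}=0$. The dependence on $n$ is suppressed. For $1\le k\le n$,
$$
\mu_k-\mu_{k+1}=\frac1{k^2},\qquad \mu_k\le\frac2k,\qquad \operatorname{Var}S_k=\sum_{i=k}^n\frac1{i^4}\le\frac{\mu_k}{k^2}. \tag{2}
$$

## 3. Linearisation

Let $d>1$, so that $0<a<1$. Replace each $S_k^a$ by its tangent approximation at $\mu_k$. The random part of the resulting sum is
$$
L_n=\sum_{k=1}^na\mu_k^{a-1}(S_k-\mu_k)=\sum_{i=1}^nw_i(E_i-1),\qquad w_i=\frac a{i^2}\sum_{k=1}^i\mu_k^{a-1}.
$$
Its variance is $s_n^2=\sum_{i\le n}w_i^2$.

**Lemma 4.** *For every $n$, $\operatorname{sd}(W_n-L_n)\le6d$.*

*Proof.* For $y>-1$, Taylor's formula and the bound $1+ty\ge1-t$ give
$$
|(1+y)^a-1-ay|=a(1-a)y^2\int_0^1(1-t)(1+ty)^{a-2}\,dt\le y^2 .
$$
Let $R_k=S_k^a-\mu_k^a-a\mu_k^{a-1}(S_k-\mu_k)$. Taking $y=S_k/\mu_k-1$ yields
$$
|R_k|\le\mu_k^{a-2}(S_k-\mu_k)^2 .
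$$
Since $\mathbb E(E_i-1)^2=1$ and $\mathbb E(E_i-1)^4=9$,
$$
\mathbb E(S_k-\mu_k)^4=3(\operatorname{Var}S_k)^2+6\sum_{i=k}^ni^{-8}\le9(\operatorname{Var}S_k)^2 .
$$
Therefore, by (2) and because $x^{a-1}$ is decreasing,
$$
\|R_k\|_2\le3\mu_k^{a-2}\operatorname{Var}S_k\le3\mu_k^{a-1}(\mu_k-\mu_{k+1})\le3\int_{\mu_{k+1}}^{\mu_k}x^{a-1}\,dx . \tag{3}
$$
Summing over $k$ gives $\operatorname{sd}(W_n-L_n)\le\sum_k\|R_k\|_2\le3\mu_1^a/a\le6d$. ∎

Finding the variance of $L_n$ is a deterministic calculation.

**Lemma 5.** *We have $0<w_i\le Ki^{-a}$. If $d>2$, then $s_n^2\sim\gamma(d)n^{1-2a}$ and $0<\gamma(d)<\infty$. If $d=2$, then $s_n^2\sim\frac19\log n$.*

*Proof.* Put $N=n+1$, $\varphi(s)=(s/(1-s))^{1-a}$ and $I(t)=\int_0^t\varphi(s)\,ds$. For $0\le t\le1$,
$$
I(t)=t^{2-a}\int_0^1u^{1-a}(1-tu)^{a-1}\,du\le I(1)\,t^{2-a}<\infty. \tag{4}
$$
Comparison with $\int x^{-2}dx$ gives $\frac1k-\frac1N\le\mu_k\le\frac1{k-1}-\frac1N$, where the upper bound is $\infty$ for $k=1$. Equivalently,
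$$
N^{1-a}\varphi\big(\tfrac{k-1}N\big)\le\mu_k^{a-1}\le N^{1-a}\varphi\big(\tfrac kN\big).
$$
Since $\varphi$ is increasing, summing over $k\le i$ gives
$$
\frac{aN^{2-a}}{i^2}\,I\Big(\frac{i-1}N\Big)\le w_i\le\frac{aN^{2-a}}{i^2}\,I\Big(\frac{i+1}N\Big). \tag{5}
$$
Together with (4), this proves $w_i\le Ki^{-a}$.

Let $d>2$. By (5), $n^aw_{\lceil nt\rceil}\to at^{-2}I(t)$ for each $t\in(0,1)$. These functions are bounded by $Kt^{-a}$, which is square integrable because $a<1/2$. By dominated convergence,
$$
n^{2a-1}s_n^2=\int_0^1\big(n^aw_{\lceil nt\rceil}\big)^2dt\longrightarrow a^2\int_0^1t^{-4}I(t)^2\,dt=\gamma(d)\in(0,\infty).
$$

Let $d=2$. Then $I(t)\sim\frac23t^{3/2}$ as $t\downarrow0$, so (5) gives $w_i^2\sim1/(9i)$ uniformly for $\log n\le i\le n/\log n$. These indices contribute $(\frac19+o(1))\log n$ to $s_n^2$. The others contribute $O(\log\log n)$, since $w_i^2\le K/i$. ∎

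## 4. Proof of Theorem 1(a)

To control the upper tail of $F$, we compare the law of $S_k$ with that of a single edge.

**Lemma 6.** *If a measurable function $f\ge0$ vanishes on $[0,\delta]$, where $\delta>0$, then*
$$
\mathbb Ef(S_k)\le k^2e^{1-(k-1)\delta}\,\mathbb Ef(E_1),\qquad 1\le k\le n.
$$

*Proof.* Given $S_{k+1}$, the density of $S_k$ at $x$ is
$$
k^2e^{-k^2(x-S_{k+1})}\mathbf 1\{x>S_{k+1}\}\le k^2e^{-k(x-S_{k+1})}.
$$
Also
$$
\mathbb Ee^{kS_{k+1}}=\prod_{i=k+1}^n\Big(1+\frac k{i^2-k}\Big)\le\exp\Big(\sum_{i>k}\frac k{i(i-1)}\Big)=e .
$$
So the density of $S_k$ is at most $k^2e^{1-kx}$. For $x>\delta$ this is at most $k^2e^{1-(k-1)\delta}e^{-x}$. ∎

Now let $d\ge2$, and let $F$ satisfy (R) and have a finite second moment. By (R), $F(z)>0$ for all $z>0$, so $g(x)\to0$ as $x\downarrow0$. Substituting $z=g(x)$ in (R) gives
$$
x(1+O(x))=g(x)^d\big(1+O(g(x)^\zeta)\big).
$$
Hence $g(x)\sim x^a$, and then $g(x)=x^a(1+O(x^b))$ with $b=\min(1,\zeta/d)>1/2$. As $g$ is bounded on $[0,1]$, it follows that
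$$
|g(x)-x^a|\le Kx^{a+b}+g(x)\mathbf 1\{x>1\}\qquad\text{for all }x\ge0 .
$$

We evaluate this at $x=S_k$. For $q=2(a+b)>1$, Minkowski's inequality gives $\|S_k\|_q\le\mu_k\|E_1\|_q\le K/k$. So the first term has $L^2$ norm at most $Kk^{-a-b}$. By Lemma 6 with $f=g^2\mathbf 1_{(1,\infty)}$, the second has $L^2$ norm at most $Kke^{-k/2}$. Thus
$$
\|C_n-W_n\|_2\le K\sum_{k=1}^nk^{-a-b}.
$$
Since $b>1/2$, this sum is bounded if $d=2$, and is $o(n^{1/2-a})$ if $d>2$. In both cases, Lemma 5 gives $s_n\to\infty$ and
$$
\operatorname{sd}(C_n-W_n)=o(s_n). \tag{6}
$$

By (6) and Lemma 4,
$$
\|C_n-\mathbb EC_n-L_n\|_2=o(s_n). \tag{7}
$$
So $\operatorname{Var}C_n\sim s_n^2$, and Lemma 5 gives the stated variance asymptotics. Finally, $L_n$ is a sum of independent centred variables, and
$$
s_n^{-3}\sum_{i=1}^n\mathbb E|w_i(E_i-1)|^3\le K\,\frac{\max_iw_i}{s_n}\to0 .
$$
By Lyapunov's theorem, $L_n/s_n\Rightarrow\mathcal N(0,1)$. With (7), this proves Theorem 1(a). ∎

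## 5. Proof of Theorem 1(b)

Now $1/2<a<1$ and $C_n=W_n$. Since $|t^a-1|\le|t-1|$ for $t\ge0$, we have
$$
|x^a-y^a|\le y^{a-1}|x-y|\qquad(x\ge0,\ y>0). \tag{8}
$$
By (2), it follows that
$$
\operatorname{sd}(S_k^a)\le\|S_k^a-\mu_k^a\|_2\le\frac{\mu_k^{a-1/2}}k\le2k^{-a-1/2}. \tag{9}
$$
This bound is summable in $k$ and does not depend on $n$.

For fixed $k$, we have $S_k\uparrow T_k:=\sum_{i\ge k}E_i/i^2$ as $n\to\infty$. Since $T_k\in L^2$, dominated convergence gives $S_k^a\to T_k^a$ in $L^2$. So the sum $\sum_k(S_k^a-\mathbb ES_k^a)$ converges term by term in $L^2$, and by (9) its tails are small in $L^2$ uniformly in $n$. Therefore
$$
W_n-\mathbb EW_n\longrightarrow\xi:=\sum_{k\ge1}\big(T_k^a-\mathbb ET_k^a\big)\quad\text{in }L^2 .
$$
This gives convergence in law and convergence of the variances.

The variable $\eta=\xi-T_1^a$ is independent of $E_1$, and $\xi\ge E_1^a+\eta$. Choose $M>0$ with $\mathbb P(\eta>-M)\ge1/2$. Then
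$$
\mathbb P(\xi>x)\ge\tfrac12\exp\big(-(x+M)^d\big),\qquad x>0 .
$$
Since $d<2$, $\xi$ is not Gaussian. The only stable laws with finite variance are Gaussian, so its law is not stable. This completes the proof of Theorem 1. ∎

## 6. Complements

### Proof of Theorem 2

We use Harris's inequality [4, 5]: *two square-integrable, coordinatewise nondecreasing functions of finitely many independent real random variables have nonnegative covariance.* Applying it to a sum and a difference, as below, is a standard device for associated variables; see [6].

Let $G(z)=(-\log(1-F(z)))^a$, so that $G(g(x))=x^a$. For small $z>0$, $G$ is locally absolutely continuous, with almost everywhere derivative
$$
\frac{a\rho(z)}{1-F(z)}\big(-\log(1-F(z))\big)^{a-1}.
$$
By (D), this tends to $1$ as $z\downarrow0$. Moreover $g(x)\to0$ as $x\downarrow0$, and $y^a-x^a=\int_{g(x)}^{g(y)}G'$ for small $x\le y$. Hence for each $\varepsilon>0$ there is a $\delta>0$ such that
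$$
|g(y)-g(x)-(y^a-x^a)|\le\varepsilon(y^a-x^a),\qquad0\le x\le y\le\delta . \tag{10}
$$
Write $\bar g(x)=g(\min(x,\delta))$.

**The case $d\ge2$.** Put $h(x)=\bar g(x)-\min(x,\delta)^a$ and $H_n=\sum_kh(S_k)$. By (10), both functions $\varepsilon x^a\pm h(x)$ are nondecreasing on $[0,\infty)$. Thus both variables $\varepsilon W_n\pm H_n$ are nondecreasing in $E_1,\dots,E_n$. Harris's inequality gives
$$
0\le\operatorname{Cov}(\varepsilon W_n+H_n,\ \varepsilon W_n-H_n)=\varepsilon^2\operatorname{Var}W_n-\operatorname{Var}H_n .
$$
The function $g(x)-x^a-h(x)$ vanishes on $[0,\delta]$ and is square integrable against $e^{-x}dx$. Applying Lemma 6 to its square and summing the $L^2$ norms over $k$ gives $\|C_n-W_n-H_n\|_2\le K_\varepsilon$. Therefore, by Lemma 4,
$$
\operatorname{sd}(C_n-W_n)\le\varepsilon\operatorname{sd}(W_n)+K_\varepsilon\le\varepsilon(s_n+6d)+K_\varepsilon .
$$
Since $\varepsilon$ is arbitrary and $s_n\to\infty$, (6) holds. The proof finishes as in Section 4.

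**The case $1<d<2$.** Take $\varepsilon=1$. By (10), $|\bar g(x)-\bar g(y)|\le2|x^a-y^a|$ for all $x,y\ge0$. Combining (9) with Lemma 6 for $f=(g-\bar g)^2$ gives
$$
\|g(S_k)-\bar g(\mu_k)\|_2\le Kk^{-a-1/2}. \tag{11}
$$
By left-continuity, $g(S_k)\uparrow g(T_k)$ as $n\to\infty$. This sequence is bounded in $L^2$ by (11), so it converges in $L^2$. As in Section 5,
$$
C_n-\mathbb EC_n\longrightarrow\xi:=\sum_{k\ge1}\big(g(T_k)-\mathbb Eg(T_k)\big)\quad\text{in }L^2 .
$$
The series also converges absolutely almost surely, because the norms of its terms are summable. The limit is not constant, since given $E_2,E_3,\dots$ it is strictly increasing in $E_1$.

We show that the lower tail of $\xi$ is too light to be Gaussian. Put $m_k=\mathbb ET_k\in[1/k,2/k]$ and $D_k=(m_k-T_k)_+$. By (8) and monotonicity,
$$
g(T_k)\ge\bar g(m_k-D_k)\ge\bar g(m_k)-2k^{1-a}D_k .
$$
Letting $n\to\infty$ in (11) gives $\mathbb Eg(T_k)\le\bar g(m_k)+Kk^{-a-1/2}$. So the negative part of $\xi$ satisfies
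$$
\xi_-\le K+2\sum_{k\ge1}k^{1-a}D_k .
$$

For $\lambda\ge0$ we have $\mathbb Ee^{\lambda(1-E_1)}=e^\lambda/(1+\lambda)\le e^{\lambda^2/2}$. Since $\sum_{i\ge k}i^{-4}\le2k^{-3}$, Chernoff's bound gives $\mathbb P(D_k>t)\le e^{-k^3t^2/4}$ for $t>0$. Hence $\|D_k\|_p\le K\sqrt p\,k^{-3/2}$ for all $p\ge1$, with $K$ independent of $p$.

The terms $p^{-1/2}k^{1-a}\|D_k\|_p$ are therefore bounded by the summable sequence $Kk^{-a-1/2}$. Each tends to zero as $p\to\infty$, because $D_k\le2$. By dominated convergence, $\|\xi_-\|_p=o(\sqrt p)$. For a nonconstant centred Gaussian variable this norm has order $\sqrt p$. So $\xi$ is not Gaussian. ∎

### Proof of Proposition 3

Here $d>0$ is arbitrary; note that (1), (2) and Lemma 6 do not involve $d$. As in [2], we pick a uniformly random edge of the matching. Let $U$ be uniform on $(0,1)$ and independent of the $E_i$. Put $J=\lceil nU\rceil$ and $Y=1/U-1$, which has the stated law. By symmetry, $n^ac(v)$ has the law of $Z_n=n^ag(S_J)$.

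Given $U$, the variable $nS_J$ has mean $n\mu_J\to Y$ and variance at most $2n^2/J^3\to0$. So $nS_J\to Y$ in probability. The assumption $F(z)\sim z^d$ gives $g(x)\sim x^a$ as $x\downarrow0$, and hence $Z_n\to Y^a$ in probability.

Suppose that $F$ has a finite $p$-th moment, and fix $q$ with $p<q<d$. We have
$$
Z_n^p\le K(nS_J)^{ap}+n^{ap}g(S_J)^p\mathbf 1\{S_J>1\}.
$$
Jensen's inequality given $U$, together with (2), gives $\mathbb E(nS_J)^{aq}\le\mathbb E(2/U)^{aq}<\infty$. So the first term is uniformly integrable. By Lemma 6, the second term has mean $O(n^{ap-1})\to0$. Hence $(Z_n^p)$ is uniformly integrable, and
$$
\mathbb EZ_n^p\to\mathbb EY^{ap}=\int_0^1u^{-ap}(1-u)^{ap}\,du=\frac{\pi ap}{\sin(\pi ap)} .
$$
When $p=1$, uniform integrability gives $Z_n\to Y^a$ in $L^1$. Averaging over $U$, we conclude that
$$
n^{a-1}C_n=\mathbb E[Z_n\mid E_1,E_2,\dots]\longrightarrow\mathbb EY^a\quad\text{in }L^1. \qquad∎
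$$
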